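\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\zz}{\mathbf{Z}}
\newcommand{\qq}{\mathbf{Q}}
\newcommand{\rr}{\mathbf{R}}

\begin{document}

\title{Tiling and spectra for sums of arithmetic progressions:\\
short proofs of the theorems of Konyagin and {\L}aba}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle


\section{Introduction}

\begin{definition}
Write $e(u)=e^{2\pi iu}$. Distinct real numbers
$\theta_0=0,\theta_1,\dots,\theta_{K-1}$ form a {\em $K$-spectrum} for a
polynomial $A(x)$ if $A(e(\theta_j-\theta_k))=0$ whenever $j\neq k$.
\end{definition}

This notion comes from Fuglede's problem \cite{Fug} of comparing the sets that
tile by translations with the sets that carry an orthogonal basis of
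exponentials. For polynomials the problem takes the form below. Here and in the
rest of the paper, $A(x)$ has nonnegative integer coefficients and $A(1)\geq 2$.

\begin{conjecture}\label{conj-F}
Each of the following properties implies the other.

\smallskip
(T) $A(x)=\sum_{a\in A}x^a$ for a set $A$ that tiles $\zz$. That is, for some
$B\subset\zz$, each integer equals $a+b$ for exactly one pair $(a,b)\in A\times B$.

\smallskip
(S) There is a $K$-spectrum for $A(x)$ with $K=A(1)$.
\end{conjecture}

A second problem is to recognize tiles by their cyclotomic divisors. Let
$\Phi_s(x)$ be the minimal polynomial of $e(1/s)$, and let $S_A$ consist of the
prime powers $s>1$ with $\Phi_s(x)\mid A(x)$. The conditions in the next
statement are due to Coven and Meyerowitz \cite{CM}.

\begin{conjecture}\label{conj-CM}
Property (T) is equivalent to the pair of conditions

\smallskip
(T1) $\prod_{s\in S_A}\Phi_s(1)=A(1)$;

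\smallskip
(T2) $\Phi_{s_1\cdots s_k}(x)\mid A(x)$ for all pairwise coprime
$s_1,\dots,s_k\in S_A$, $k\geq1$.
\end{conjecture}

Coven and Meyerowitz showed that (T1) is necessary for (T) and that (T1)--(T2)
are sufficient. {\L}aba \cite{L} showed that (T1)--(T2) also give (S). Konyagin
and {\L}aba \cite{KL} then proved both conjectures for irreducible polynomials,
and studied the products
\begin{equation}\label{product}
A(x)=A_1(x)\cdots A_N(x),\qquad
A_i(x)=\sum_{k=0}^{n_i-1}x^{km_i}=\frac{x^{m_in_i}-1}{x^{m_i}-1},
\end{equation}
where $m_i,n_i$ are positive integers. Their main result is a divisibility
criterion for such a product to tile, which yields Conjecture \ref{conj-CM} for
every $N$. By a separate argument they obtained Conjecture \ref{conj-F} for $N=2$.

Several recent preprints bear on these results. Prajapati \cite{Pr} gives a proof
of Conjecture \ref{conj-CM} in general, by an induction on the period that uses
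cyclotomic fields and the Frobenius map in a group ring. A second proof, by Li et
al., is reported in \cite{SW}. That theorem does not address the divisibility
criterion or the implication (S)$\Rightarrow$(T). Fu and Song \cite{FS} show that
spectra of finite sets of integers are rational (see also Li and Shi \cite{LS}),
and the irreducible case can be deduced from this much harder result. Fuglede's
conjecture is treated for cyclic groups of order $p^aq^b$ in \cite{SW}, and of
square-free order in \cite{TZ}. None of these preprints is used here.

We give short proofs of the following two theorems.

\begin{theorem}\label{thm-irr}
For $A(x)$ irreducible over $\qq$, each of (T), (S) and (T1)--(T2) is equivalent
to $A(x)=\Phi_s(x)$ for a prime power $s$.
\end{theorem}

\begin{theorem}\label{thm-prod}
For any product (\ref{product}), each of (T), (S) and (T1)--(T2) is equivalent to
the following condition.

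\smallskip
(D) The factors can be numbered so that $n_i$ divides $m_j/\gcd(m_i,m_j)$
whenever $i<j$.
\end{theorem}

Theorem \ref{thm-irr} is \cite[Theorem 1.4]{KL}. Theorem \ref{thm-prod} contains
Theorems 1.5, 1.6 and 4.3 of \cite{KL}. It also gives (S)$\Rightarrow$(T) for all
$N\geq3$, which is not proved there and appears to be new.

The main difficulty is the necessity of (D). Konyagin and {\L}aba lift a tiling of
$\zz$ to a tiling of $\rr^N$ by boxes, and apply Keller's theorem on cube tilings
\cite{Kel} to the lattice of integer relations among the $m_i$. We need neither
the lifting nor Keller's theorem. If (D) fails, we move at most two terms in each
factor and obtain a multiple of $A(x)$ with a repeated monomial. Lemma
\ref{lem-multiple} shows in a few lines that this contradicts both (T) and (S), so
spectra require no further argument.

Replacing a factor by another with the same complement is a classical device of
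Haj\'os and R\'edei (see \cite{Sz}). It is the algebraic counterpart of sliding
columns of cubes, as one does to prove Keller's theorem. From \cite{KL} we keep
the idea of following a cycle of failed divisibilities and, in a shortened form,
the passage from (D) to (T1)--(T2). The use of Galois averaging and Newton's
identities for Theorem \ref{thm-irr} is also theirs. Our change there is to choose
identities that give all the exponents at once, with no estimate of the gaps
between them.


\section{Preliminaries}

Recall that $\Phi_{p^\alpha}(x)=\sum_{k=0}^{p-1}x^{kp^{\alpha-1}}$ for a prime
$p$, so that $\Phi_{p^\alpha}(1)=p$. Our first lemma is standard; compare
\cite[Lemma 2.2 and Section 3]{KL}.

\begin{lemma}\label{lem-columns}
Let $A(x)=\sum_{k=0}^{K-1}x^{a_k}$, with repeated exponents allowed, and let
$\theta_0,\dots,\theta_{K-1}$ be a $K$-spectrum for $A(x)$. Then
\begin{equation}\label{columns}
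\sum_{l=0}^{K-1}e(\theta_l)^{a_j-a_k}=0\qquad(j\neq k).
\end{equation}
In particular, the exponents $a_k$ are distinct.
\end{lemma}

\begin{proof}
For the square matrix $H=(e(\theta_la_k))_{l,k}$, the hypothesis says that
$HH^*=KI$. Hence $H^*H=KI$, which gives (\ref{columns}).
\end{proof}

\begin{lemma}\label{lem-multiple}
Let $A(x)$ satisfy (T) or (S). If $F(x)$ is a multiple of $A(x)$ in $\zz[x]$ with
nonnegative coefficients and $F(1)=A(1)$, then no coefficient of $F(x)$
exceeds $1$.
\end{lemma}

\begin{proof}
Under (S), the spectrum of $A(x)$ is also a spectrum of $F(x)$, and Lemma
\ref{lem-columns} applies to $F(x)$.

Under (T), write $F(x)=\sum f_kx^k=Q(x)A(x)$ with $Q(x)=\sum q_lx^l$. For every
$n\in\zz$,
\[
\sum_kf_k\mathbf{1}_B(n-k)=\sum_lq_l\sum_{a\in A}\mathbf{1}_B(n-l-a)
=\sum_lq_l=Q(1)=1.
\]
Choosing $n\in k+B$ gives $f_k\leq1$.
\end{proof}

The last lemma is the known sufficiency of (T1)--(T2), from \cite[Theorem A]{CM}
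and \cite[Theorem 1.5]{L}. We recall the two constructions to make clear that
$A(x)$ need not be assumed to have coefficients $0$ and $1$.

\begin{lemma}\label{lem-known}
Conditions (T1)--(T2) imply both (T) and (S).
\end{lemma}

\begin{proof}
Let $L$ be the least common multiple of $S_A$. Put $C(x)=\prod_s\Phi_s(x^{L_s})$,
where $s$ runs over the prime powers that divide $L$ and are not in $S_A$, and
$L_s$ is the largest divisor of $L$ prime to $s$. By (T1), $A(1)C(1)=L$. Let
$\zeta\neq1$ be an $L$-th root of unity, and factor its order into powers of
distinct primes. If all of them lie in $S_A$, then $A(\zeta)=0$ by (T2). If one of
them, $s$, does not, then $\zeta^{L_s}$ has order $s$ and $C(\zeta)=0$. Thus
\[
A(x)C(x)\equiv1+x+\dots+x^{L-1}\pmod{x^L-1}.
\]
Both factors have nonnegative integer coefficients, so they are the polynomials of
sets $A$ and $C$, and (T) holds with $B=C+L\zz$.

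For (S), take the sums $\sum_{s\in S_A}k_s/s$ with integer digits
$0\leq k_s<\Phi_s(1)$. By (T1) there are $A(1)$ choices of digits. Given two
different choices, select for each prime its largest power $s$, if there is one,
at which the digits differ. The product of the selected powers is the reduced
denominator of the difference $\delta$ of the two sums. Hence $\delta\neq0$, and
$A(e(\delta))=0$ by (T2).
\end{proof}


\section{Proof of Theorem \ref{thm-irr}}

For a prime power $s$, the polynomial $\Phi_s(x)$ plainly satisfies (T1)--(T2),
and hence (T) and (S). Conversely, let $A(x)$ be irreducible. If (T1) holds, then
$S_A$ is nonempty because $A(1)\geq2$. So $A(x)=c\,\Phi_s(x)$ for a prime power
$s$, and (T1) forces $c=1$. Since (T) implies (T1) \cite[Theorem B1]{CM}, it
remains to show that (S) implies (T).

By Lemma \ref{lem-columns}, we can write $A(x)=\sum_{k=0}^{K-1}x^{a_k}$ with
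$M=a_0>a_1>\dots>a_{K-1}$. Let $P_d$ be the sum of the $d$-th powers of the $M$
roots of $A(x)$. The Galois group permutes these roots transitively, and
$e(\theta_1),\dots,e(\theta_{K-1})$ are among them. The average of
(\ref{columns}) over the group is therefore $1+(K-1)P_{a_j-a_k}/M=0$. In other
words,
\[
P_{a_j-a_k}=-h\quad(j<k),\qquad\text{where }h=\frac{M}{K-1}.
\]

If $c_l$ is the coefficient of $x^{M-l}$ in $A(x)$, Newton's identities read
\[
dc_d=-\sum_{l=0}^{d-1}c_lP_{d-l}\qquad(1\leq d\leq M).
\]
Here $c_l=1$ if $l$ is one of the numbers $M-a_j$, and $c_l=0$ otherwise. Taking
$d=M-a_k$, we get
\[
M-a_k=-\sum_{j=0}^{k-1}P_{a_j-a_k}=kh\qquad(1\leq k\leq K-1).
\]
Thus $h$ is an integer and $A=\{0,h,\dots,(K-1)h\}$. This set tiles $\zz$ with
$B=\{0,\dots,h-1\}+Kh\zz$. \qed


\section{Proof of Theorem \ref{thm-prod}}

With $[m_i,m_j]$ denoting the least common multiple, (D) asks for a numbering in
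which
\begin{equation}\label{lcm}
m_in_i\mid[m_i,m_j]\qquad\text{for all }i<j.
\end{equation}
In view of Lemma \ref{lem-known}, the following two implications suffice.

\medskip\noindent
{\bf Each of (T) and (S) implies (D):}
For $i\neq j$, draw an arrow $i\to j$ if $m_in_i\nmid[m_i,m_j]$. If there is no
directed cycle, we can number the vertices so that every arrow points to a smaller
index, and this is (\ref{lcm}).

Otherwise, renumber so that $1\to2\to\dots\to r\to1$ is a shortest cycle. Put
\[
t_i=[m_i,m_{i+1}]\quad(1\leq i<r),\qquad
t_0=t_r=\begin{cases}0&\text{if }r=2,\\ {[m_r,m_1]}&\text{if }r\geq3.\end{cases}
\]
For $1\leq i\leq r$, both $t_{i-1}$ and $t_i$ are multiples of $m_i$, and exactly
one of them is a multiple of $m_in_i$. For $r=2$ this restates the two arrows. For
$r\geq3$ it holds because $i$ has an arrow to its successor and, the cycle being
shortest, none to its predecessor.

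It follows that $t_{i-1}$ and $t_i$ are congruent modulo $m_in_i$ to two different
exponents of $A_i(x)$. Replace those two terms by $x^{t_{i-1}}$ and $x^{t_i}$, and
call the result $F_i(x)$. Then $F_i(1)=A_i(1)$. Also $A_i(x)$ divides $F_i(x)$,
since it divides $x^{m_in_i}-1$, which divides $F_i(x)-A_i(x)$. Hence Lemma
\ref{lem-multiple} applies to
\[
F(x)=F_1(x)\cdots F_r(x)\,A_{r+1}(x)\cdots A_N(x).
\]
But $t_0=t_r$, and the last $N-r$ factors have constant term $1$, so the monomial
\[
x^{t_0}x^{t_1}\cdots x^{t_{r-1}}=x^{t_1}x^{t_2}\cdots x^{t_r}
\]
occurs at least twice in the expansion of $F(x)$. This is a contradiction.

\medskip\noindent
{\bf (D) implies (T1)--(T2):}
By (\ref{product}), $A_i(x)$ is the product of the $\Phi_s(x)$ with
$s\mid m_in_i$ and $s\nmid m_i$. Let $S_i$ be the set of prime powers among these
$s$. Then $S_A=S_1\cup\dots\cup S_N$. The number of powers of a prime $p$ in $S_i$
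is the exponent of $p$ in $n_i$, so $\prod_{s\in S_i}\Phi_s(1)=n_i$.

A prime power that divides $[m_i,m_j]$ divides $m_i$ or $m_j$. Therefore
(\ref{lcm}) gives
\begin{equation}\label{later}
s\mid m_j\qquad\text{whenever }s\in S_i\text{ and }i<j.
\end{equation}
In particular the sets $S_i$ are disjoint, and (T1) follows.

Now let $s_1,\dots,s_k\in S_A$ be pairwise coprime, and let $S_j$ be the last set
that contains one of them. By (\ref{later}) and the definition of $S_j$, all of
them divide $m_jn_j$, and at least one does not divide $m_j$. So $s_1\cdots s_k$
divides $m_jn_j$ but not $m_j$. Hence $\Phi_{s_1\cdots s_k}(x)$ divides $A_j(x)$,
which proves (T2). \qed

\bigskip\noindent
{\bf Remark.} Cycles of length greater than $2$ cannot be ignored. The sum
\[
\{0,21\}+\{0,5,10\}+\{0,2,4,6,8\}
\]
is direct, and its only arrows are $1\to2\to3\to1$. Thus the sum of any two of the
three progressions tiles $\zz$, while the whole set satisfies neither (T) nor (S).
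The proof replaces it by
\[
\{42,105\}+\{105,5,10\}+\{10,42,4,6,8\},
\]
in which $42+105+10$ and $105+10+42$ coincide.


\end{document}
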